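# Casimir Amplitude and C-function of a Three Dimensional Film with a Defect Plane: Exact Results in the Spherical Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three dimensional O(n) model in the spherical limit n→∞ is considered on a periodic film L×∞² that contains a defect plane. Such defects form a line of fixed points 0<μ<1. The known amplitude Δ=−2ζ(3)/(5π) belongs to the single point μ=1/2, where the defect is absent. Elsewhere the spherical field depends on position and is singular. We eliminate it exactly and obtain the Casimir force, for every μ and every temperature in the scaling region, from two integral equations on a half-line. The force is shown to be always attractive. Near μ=1/2 the equations have a locally unique solution, analytic in μ. The slope dΔ/dμ at that point and the leading high- and low-temperature laws are found in closed form. The film between two identical symmetry-breaking walls is treated as well, and for it uniqueness is proved globally.

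## I. INTRODUCTION

A near-critical film of thickness L exerts a force on its boundaries [1,2]. Let f be its free energy per unit area, per component and per k_BT, and let f_b be the bulk density. In three dimensions

$$f_{\rm Cas}=-\partial_L(f-Lf_b)=L^{-3}X(x),\qquad \Delta=X(0)/2,\qquad C=-2\pi\Delta/\zeta(3).\tag{1}$$

For n=∞ the scaling variable is x=tL. Here t∝T−T_c is normalized to equal the inverse bulk correlation length above T_c.

Danchev [3,4] obtained X for periodic boundary conditions and showed that it is negative. Using an identity of Sachdev [5], he found Δ=−2ζ(3)/(5π), that is, C=4/5. Antiperiodic conditions were solved in [6]. Both solutions rest on translation invariance across the film.

Without this invariance each layer has its own spherical constraint [7], and one must solve a self-consistent Schrödinger problem. For a half-space with a free surface this was done at T_c by Bray and Moore [8], and away from T_c by Rutkevich and Diehl [9]. For a film with free surfaces there are precise numerical results and asymptotic laws [9–11].

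The simplest way to disturb the periodic film is to change the couplings in one layer. For d=3 and n=∞ this perturbation is exactly marginal [12,13]. On the resulting line of fixed points, the even and odd parts of the order parameter have defect dimensions 1−μ and 1+μ. The value μ=1/2 means no defect. The ends μ=0 and μ=1 describe a cut with free walls and a cut with symmetry-breaking ("normal") walls, respectively [13]. Films with a defect plane or with normal walls have been studied by mean-field theory and expansions about four dimensions [14,15]. To our knowledge, their force has not been determined in the spherical limit in d=3.

In the present article we derive the following result. Put

$$\gamma=\frac\pi2\cot\pi\mu,\qquad (\mathcal Hf)(E)=\frac{2E}{\pi}\,{\rm P}\!\!\int_m^\infty\frac{f(E')\,dE'}{E'^2-E^2}.\tag{2}$$

*There are a mass m>0 and real functions a(E)>π/2 and φ(E) on E>m such that, with b=𝓗a and χ=EL+𝓗φ,*

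$$a\sinh\chi+b\sin\varphi=\frac\pi2(\cosh\chi+\cos\varphi),\tag{3}$$

$$(a^2+b^2+\gamma b\coth\chi)\sin\varphi=\gamma a\cos\varphi .\tag{4}$$

*The phase φ is continuous, vanishes at E=m, and tends to π(1/2−μ) at infinity. With ν=2a/π−1 and t₊=max(t,0), the temperature and the force are*

$$t=m-\int_m^\infty\nu\,dE,\tag{5}$$

$$4\pi f_{\rm Cas}=\frac{m^3}{3}-\frac{tm^2}{2}+\frac{t_+^3}{6}-\int_m^\infty\nu E^2dE .\tag{6}$$

For γ=0 one has φ=0 and ν=2/(e^{EL}−1). Then (5) and (6) are the zero-field spherical equation and force of [3,4]. The whole effect of the defect is therefore a dressing of the Bose function.

Our starting point is the third-order equation for the diagonal resolvent [16]. It has been applied to large-n gap equations before [17]. The auxiliary function (16) is of the kind used for soliton equations with self-consistent sources [18], and the angle ϑ below is an analog of the quasi-momentum of [19].

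As in [8,9,13], we work directly in the scaling limit. The existence of the scaling solution and its form near the defect, both specified in Section II, are inputs. Section III derives (3)–(6) from them. Section IV treats the sign of the force and uniqueness, Section V gives closed forms, and Section VI contains concluding remarks.

## II. THE MODEL

The defect lies at z=0≡L, and there is no external field. For n→∞, a mode with squared lateral momentum λ=κ² is Gaussian with operator Ĥ+λ, where Ĥ=−∂_z²+v(z). Let G(z,λ) be the diagonal of (Ĥ+λ)⁻¹. The spherical constraint reads [9,10]

$$\rho(z)\equiv\int_0^\infty d\lambda\Big[G(z,\lambda)-\frac1{2\kappa}\Big]=-t,\qquad 0<z<L.\tag{7}$$

By the scaling solution we mean a solution of (7) that is smooth in (0,L), satisfies v(z)=v(L−z) and Ĥ>0, and behaves as

$$v(z)=\frac{\mu^2-1/4}{z^2}+\frac{v_{-1}}z+O(z^{-\eta})\quad(z\to0)\tag{8}$$

for every η>0. This is the form given by the defect operator expansion [13], with logarithms allowed. We take 0<μ<1 and μ≠1/2.

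The equation −u″+vu=εu has unique solutions

$$u_\pm=(2\mu)^{-1/2}z^{1/2\pm\mu}\Big[1+\frac{v_{-1}z}{1\pm2\mu}+O(z^{2-\eta})\Big].\tag{9}$$

They are entire in ε, and u₋u₊′−u₊u₋′=1. The fixed point μ is defined by requiring even states to be proportional to u₋ and odd states to u₊.

Let U_± and U′_± be the values of u_± and u′_± at z=L/2, and put r_±=U′_±/U_±. Since Ĥ>0, these quantities are positive for ε=−λ≤0, and there r₊−r₋=1/(U₊U₋)>0.

Let y₁ and y₂ be the solutions with (y,y′)=(1,0) and (0,1) at z=L/2. Averaging the Green functions of the even and odd sectors gives

$$G=g\,y_1^2-\tfrac12r_+y_2^2,\qquad g=\frac1{2r_-}\qquad(\varepsilon=-\lambda).\tag{10}$$

We need three standard asymptotic estimates [20]. Put ε=k². After the rescaling z→kz, the equation is a small perturbation of Bessel's equation. Hence, as |k|→∞ with Im k≥0, u_± approaches the multiple of √z J_{±μ}(kz) that matches (9). In particular,

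$$U_\pm\simeq N_\pm\sin\Phi_\pm,\quad U'_\pm\simeq kN_\pm\cos\Phi_\pm,\quad \Phi_\pm=\frac{kL}2+\frac\pi4\mp\frac{\pi\mu}2,\tag{11}$$

with errors small compared with the envelopes. Here N_±=(πμk)^{−1/2}Γ(1±μ)(k/2)^{∓μ}, so N₊N₋=1/(k sin πμ).

The same comparison gives, for z≤L/2 and κ₁=κ+1/L,

$$0<G\le{\rm const}\cdot\kappa_1^{-1}\,[\min(\kappa_1z,1)]^{1-2\mu}.\tag{12}$$

Finally, G has the usual differentiable WKB expansion in the interior. Since v′(L/2)=0, writing v₀=v(L/2) we have

$$r_\pm=\kappa+\frac{v_0}{2\kappa}+O(\kappa^{-3})\tag{13}$$

in a sector around the positive κ axis.

With a microscopic cutoff in place, and apart from terms localized at the defect, the free energy is

$$8\pi f=\int d\lambda\Big[\ln\det(\hat H+\lambda)-\kappa L-\frac1{2\kappa}\int v\,dz\Big]+t\int v\,dz .\tag{14}$$

It is stationary with respect to v. We may therefore compute ∂_Lf by inserting at the midplane a slice dL with potential v₀, leaving the rest of v unchanged.

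The determinant is proportional to U₋′U₊, so its logarithm changes by [(v₀+λ)g+r₊/2]dL. The terms containing v₀ cancel by (7). There remains the cutoff-independent pressure

$$P\equiv-\partial_Lf=-\frac1{8\pi}\int_0^\infty d\lambda\Big[\lambda g+\frac{r_+}2-\kappa\Big],\qquad f_{\rm Cas}=P+\frac{t_+^3}{24\pi}.\tag{15}$$

The last term is f_b.

## III. ELIMINATION OF THE SPHERICAL FIELD

### A. The auxiliary function

For ε in the plane cut along (−∞,0], define

$$A(z,\varepsilon)=\int_0^\infty\frac{G(z,\lambda)}{\lambda+\varepsilon}\,d\lambda .\tag{16}$$

The kernel of Λ_ε=∂_z³−4(v−ε)∂_z−2v′ is spanned by the products of two solutions at energy ε. By (10), Λ_{−λ}G=0, and so Λ_εG=4(λ+ε)∂_zG. It follows that

$$\Lambda_\varepsilon A=4\rho'(z)=0 .$$

Thus the constraint (7) makes A a quadratic form in the solutions at energy ε.

Since A is even about the midplane, A=αy₁²+βy₂². At the midplane α=A and β=A″/2−(v₀−ε)A. With (10) this gives

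$$\alpha=\int_0^\infty\frac{g\,d\lambda}{\lambda+\varepsilon},\qquad \beta=\int_0^\infty d\lambda\Big[g-\frac{r_+}{2(\lambda+\varepsilon)}\Big].\tag{17}$$

On the upper lip of the cut, ε=−λ+i0,

$${\rm Im}\,\alpha=-\frac{\pi}{2r_-},\qquad {\rm Im}\,\beta=\frac{\pi r_+}2 .\tag{18}$$

For large ε we subtract the asymptotic terms (13) under the integrals. Using (7) and ∫₀^∞dλ/[κ(λ+ε)]=π/k, we find

$$\alpha=\frac\pi{2k}-\frac t{k^2}+\frac{\pi v_0}{4k^3}-\frac{I_1}{k^4}+O(k^{-5}),\qquad
\beta=\frac{\pi k}2-t-\frac{\pi v_0}{4k}-\frac{I_0}{k^2}+O(k^{-3}).\tag{19}$$

Here I₁=∫(λg−κ/2+v₀/4κ)dλ and I₀=∫(r₊/2−κ/2−v₀/4κ)dλ. By (15), I₀+I₁=−8πP. Rotating the λ contour shows that (19) holds up to the cut.

### B. The matching condition at the defect

Substituting y₁=U₊′u₋−U₋′u₊ and y₂=U₋u₊−U₊u₋, we obtain

$$A=\Xi\,u_-^2-2Yu_+u_-+\tilde\Xi\,u_+^2,\qquad \Xi=\alpha U_+'^2+\beta U_+^2,\qquad Y=\alpha U_+'U_-'+\beta U_+U_-.\tag{20}$$

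We show that *Y is a constant*.

By (18), Im Y=0 on the cut, and Y is at most logarithmic at ε=0. Hence Y is entire. By (11) and (19), its order in ε is at most 1/2.

Now take ε=±iK² and z=ζ/K, with 1≤ζ≤2 and K→∞. Since μ<1, (12) gives

$$|A|\le\sqrt2\int_0^\infty\frac{G\,d\lambda}{\lambda+K^2}=O(1/K).$$

The functions K^{1/2±μ}u_±(ζ/K) converge to two independent solutions of Bessel's equation. Their three products are linearly independent on [1,2]. Multiplying (20) by K, we conclude that Y stays bounded.

An entire function of order less than one that is bounded on the imaginary axis is constant, by the Phragmén–Lindelöf theorem. Letting k→+∞ in (11) and (19), we find

$$Y=\frac{\pi k}2N_+N_-\cos(\Phi_--\Phi_+)=\gamma .\tag{21}$$

Together with the Wronskian relation, this gives

$$U_-\Xi=\alpha U_+'+\gamma U_+ .\tag{22}$$

We show next that *Ξ has no zeros*. For large k>0, (11) and (19) give Ξ≃(πk/2)N₊²>0.

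By (20), Ξ=lim_{z→0}2μz^{2μ−1}A. Since G>0, each A(z,·) has negative imaginary part in the upper half-plane and decreases along the positive axis. Hence Im Ξ≤0 in the upper half-plane, and a zero there is excluded by the open mapping theorem. On the positive axis Ξ is nonincreasing and eventually positive, so it is positive throughout. On the cut, Ξ≠0 by (18) and (22).

The asymptotic form Ξ≃(πk/2)N₊² holds uniformly in the quadrant 0≤arg k≤π/2. For bounded Im k it follows from (20), and for Im k≥1 from (22).

### C. Two analytic functions

By (17), β increases along the positive axis from −∞ to +∞. Let m² be its zero. Then

$$\frac{\beta}{\varepsilon-m^2}=\int_0^\infty\frac{r_+\,d\lambda}{2(\lambda+\varepsilon)(\lambda+m^2)} .$$

This function and α are positive for ε>0, and their arguments lie in (−π,0) in the upper half-plane. The same is true of their geometric mean σ.

Put p=√(ε−m²) and s=pσ, so that s²=αβ. The function s(p) is odd and analytic in the p plane cut along ±i[m,∞). The upper lip corresponds to p=iE+0, with E²=λ+m².

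On the lip write s=a+ib. Then a=−E Im σ>0. Since σ vanishes at infinity and is only logarithmic at ε=0, Cauchy's formula gives

$$s(p)=\frac{2p}\pi\int_m^\infty\frac{a(E)\,dE}{E^2+p^2},\qquad b=\mathcal Ha .\tag{23}$$

The cut p plane is simply connected and Ξ does not vanish in it. We may therefore define an odd analytic function ϑ(p), with ϑ(0)=0, by

$$\cos\vartheta=\frac{\alpha U_+'^2-\beta U_+^2}{\Xi},\qquad \sin\vartheta=\frac{2sU_+U_+'}{\Xi}.\tag{24}$$

Equivalently, tan(ϑ/2)=s/(αr₊), and e^{−iϑ}=(αU₊′−isU₊)²/(αΞ).

At infinity the last expression is asymptotic to e^{−2iΦ₊}. Thus ϑ=kL+π(1/2−μ)+o(1), up to a fixed multiple of 2π.

As ε→0 the logarithms in (17) dominate, so tan(ϑ/2)→i√(r₋/r₊)≠i. Hence ϑ has a finite limit at p=im. This limit is imaginary, because ϑ is imaginary on the segment (0,im).

On the lip write ϑ=φ+iχ. Cauchy's formula for ϑ/p−L gives

$$\vartheta(p)=pL+\frac{2p}\pi\int_m^\infty\frac{\varphi(E)\,dE}{E^2+p^2},\qquad \chi=EL+\mathcal H\varphi .\tag{25}$$

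On the lip, the argument of s/α=pσ/α lies in (0,π). So Im tan(ϑ/2)>0, which means χ>0.

### D. The integral equations and the force

From (22) and (24) we obtain two identities:

$$s\tan\frac\vartheta2=\frac\beta{r_+},\qquad \cos\vartheta+\frac\gamma s\sin\vartheta=2U_+'U_--1 .\tag{26}$$

On the lip, the first right-hand side has imaginary part π/2, by (18). The second is real. The unknown potential has thus dropped out of the imaginary parts of (26). Using

$$\tan\frac\vartheta2=\frac{\sin\varphi+i\sinh\chi}{\cos\varphi+\cosh\chi},$$

these imaginary parts are exactly (3) and (4).

Equation (4) forbids sin φ=0 for E>m, because γa≠0. Since φ starts from zero, it stays in (0,π) or in (−π,0). This fixes the multiple of 2π above, and φ(∞)=π(1/2−μ). Equation (3) then shows that ν=O(e^{−EL}).

It remains to compare two expansions of s for large positive p. In the product of the expansions (19), the terms with v₀ cancel, and

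$$s=\frac\pi2-\frac tk+\frac{4\pi P}{k^3}+O(k^{-4})=\frac\pi2-\frac tp+\frac{4\pi P+tm^2/2}{p^3}+O(p^{-4}).\tag{27}$$

On the other hand, (23) gives

$$s=\arctan\frac pm+p\int_m^\infty\frac{\nu\,dE}{E^2+p^2}=\frac\pi2-\frac1p\Big(m-\int\nu\,dE\Big)+\frac1{p^3}\Big(\frac{m^3}3-\int\nu E^2dE\Big)+\cdots$$

Equating the coefficients yields (5) and (6).

The solution also gives the spectrum of Ĥ. Odd levels (U₊=0) satisfy ϑ=2πj with j≥1. Even levels (U₋′=0) satisfy s tan(ϑ/2)=γ, by (21). The lowest even level is the inverse squared correlation length along the film.

### E. Normal walls

For two walls that order the spins in the same direction, (8) holds with μ=1, and all states are proportional to u₊. There is also an even order parameter profile M, with −M″+vM=0. In our normalization M²≃1/z near the wall [13], and (7) becomes ρ+M²=−t.

We add M²/ε to (16). Since Λ_εM²=4ε(M²)′, we again have Λ_εA=0. Equations (10) and (18) hold with r₋ replaced by r₊. The functions α and β acquire the terms M₀²/ε and M₀², where M₀=M(L/2). The profile adds v₀M₀²/8π to ∂_Lf, which the modified constraint cancels. So (15) and (19) keep their form.

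Now G≤const·min(z,1/κ), and only the profile contributes to the coefficient of u₋²≃1/(2z) in A. Thus Ξ=2/ε, which has no zeros and equals (πk/2)N₊².

The arguments of Section III C apply with one change. At ε=0 one now has s=O(|ε⁻¹ln ε|^{1/2}) and ϑ→0. In place of (26) we use

$$s\tan(\vartheta/2)=\beta/r_+,\qquad s\cot(\vartheta/2)=\alpha r_+ .$$

Their imaginary parts on the lip are π/2 and −π/2. Adding and subtracting, we obtain

$$a=\frac\pi2\coth\chi,\qquad b=\frac\pi2\cot\varphi,\qquad -\pi<\varphi<0,\tag{28}$$

with φ(∞)=−π/2. Equations (5) and (6) are unchanged. The system (28) is also the limit γ→−∞ of (3) and (4), in agreement with the interpretation of μ=1 in [13].

## IV. SIGN OF THE FORCE AND UNIQUENESS

### A. Attraction

Attraction is what reflection positivity leads one to expect [21]. Here it follows from the solution.

On the lip, the numbers T₁=β/r₊ and T₂=−αr₋ both have imaginary part π/2, and s²=−(r₊/r₋)T₁T₂. For angles in (0,π) one has sin[(θ₁+θ₂)/2]≥√(sin θ₁ sin θ₂). Therefore

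$$a=\sqrt{r_+/r_-}\;{\rm Im}\sqrt{T_1T_2}\ \ge\ \frac\pi2\sqrt{r_+/r_-}\ >\ \frac\pi2 .$$

Thus ν>0. For normal walls the same follows from (28).

By (5), t<m and ∫νE²dE>m²(m−t). Equation (6) then gives

$$4\pi f_{\rm Cas}<-\frac{2m^3}3+\frac{tm^2}2+\frac{t_+^3}6<0 .\tag{29}$$

*The force is attractive at every temperature, for every defect and for normal walls.*

### B. Solvability near the periodic film

We show that *for each mL>0 and small |γ|, Eqs. (3) and (4) have a unique solution near the periodic one, and that it is analytic in γ.*

Set m=1, w=ln(E²−1) and ⟨w⟩=1+max(0,−w). Let B_j be the space with norm sup_w⟨w⟩^j‖f‖_{C^{1/2}[w−1,w+1]}.

In the variable w, the kernel of 𝓗 is (E/E′)/[π(1−e^{w−w′})]. Its singular part, |w−w′|≲1, preserves local Hölder norms by Privalov's theorem. The remainder and its w-derivative are O(e^{−|w−w′|/2}), except when w<0 and w′>w, where they are O(e^{−max(w′,0)/2}). Hence 𝓗 is bounded from B₂ to B₀ and from B₀ to B₋₁.

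For a₀=(π/2)coth(EL/2), the same kernel gives 𝓗a₀≥const·|w| as w→−∞. Write (3) and (4) as

$$a-\frac{\frac\pi2(\cosh\chi+\cos\varphi)-b\sin\varphi}{\sinh\chi}=0,\qquad
\varphi-\arctan\frac{\gamma a}{a^2+b^2+\gamma b\coth\chi}=0.\tag{30}$$

Near (a,φ,γ)=(a₀,0,0) we have χ≥EL/2 and b sin φ∈B₁⊂B₀. The last denominator exceeds const·⟨w⟩². So the left-hand sides define an analytic map into B₀×B₂ on a neighborhood of (a₀,0) in that space.

At γ=0 the derivative of this map with respect to (a,φ) is triangular, with identity operators on the diagonal. The implicit function theorem gives the statement. The triangular form also shows that each Taylor coefficient in γ is obtained by quadratures.

The solution is analytic in L as well. At γ=0, Eq. (5) reads x=2 ln[2 sinh(mL/2)], which has positive derivative in mL. Hence x can be taken as the independent variable.

### C. Uniqueness for normal walls

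We call a solution of (5) and (28) admissible if χ>0 and the functions (23) and (25) have the following properties, all established above for the physical solution:

- They are continuous up to the lip.
- At ε=0, ϑ is continuous and s=O(|ε|^{−3/4}).
- At infinity, ϑ=kL+O(1) and s=π/2−t/k+O(k⁻³).

We show that *for given t and L there is at most one admissible solution.*

Since φ<0, the ratio ϑ/p increases with ε for ε>0. It starts from χ(m)/m≥0, so it is positive. The ratio s/p is positive too.

Take two solutions with masses m≤m̃, and form Q(ε)=(s−s̃)(ϑ−ϑ̃). This function is analytic in the upper half-plane, integrable at zero, and O(|ε|^{−3/2}) at infinity. Its integral along the real axis therefore vanishes. Its imaginary part on that axis is as follows.

- For ε<0, Im Q=(a−ã)(χ−χ̃)+(b−b̃)(φ−φ̃)≤0, because coth and cot in (28) are decreasing.
- For m²<ε<m̃², s and ϑ are positive, while s̃ and ϑ̃ are positive imaginary. So Im Q<0.
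- For all other ε>0, Q is real.

Hence m=m̃, χ=χ̃ and φ=φ̃. The equations (5), (6) and (28) thus determine the force between normal walls uniquely.

## V. CASIMIR AMPLITUDE, C-FUNCTION AND LIMITING LAWS

### A. The critical point

For γ=t=0 one has mL=2 ln τ, where τ=(1+√5)/2, and (6) gives Δ=−2ζ(3)/(5π) [4,5]. Let ν₀=2/(e^{EL}−1) and σ₀=s′(0)=∫_m^∞coth(EL/2)E⁻²dE.

To first order in γ, Eq. (4) gives φ=γ Re(1/s). The function 1/s−1/(σ₀p) is odd, bounded, and analytic in the cut plane, and its real part on the lip is Re(1/s). By (25),

$$\chi=EL+\gamma\Big[\frac1{\sigma_0E}-\frac b{a^2+b^2}\Big].$$

When this is inserted into (3), the terms with b cancel, leaving δν=γν₀′(E)/(σ₀LE).

Keeping t=0 in (5) requires [1+ν₀(m)]δm=∫δν dE. Then (6) and an integration by parts give

$$4\pi\,\delta f_{\rm Cas}=-\int_m^\infty(E^2-m^2)\,\delta\nu\,dE=\frac\gamma{\sigma_0L}\int_m^\infty\nu_0\Big(1+\frac{m^2}{E^2}\Big)dE=\frac{\gamma m^2}L .$$

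Therefore

$$\Delta=-\frac{2\zeta(3)}{5\pi}+\frac{\ln^2\tau}{2\pi}\,\gamma+O(\gamma^2),\qquad C=\frac45-\frac{\ln^2\tau}{\zeta(3)}\,\gamma+O(\gamma^2).\tag{31}$$

Equivalently, dΔ/dμ=−(π/4)ln²τ at μ=1/2.

This can be checked without Section III. Replace t by t+γδ(z) in (14). By stationarity, f changes by γm²/8π. At large wave number q, the linearized Eq. (7) gives δv(q)=2γ|q|/π, that is, δv=−2γ/(π²z²). Comparison with (8) gives μ−1/2=−2γ/π². Both (2) and (31) are reproduced to first order.

### B. High and low temperatures

For |x|→∞ the equations can be iterated at arbitrary fixed μ. We give the leading terms, without error bounds.

Wherever χ is large, (3) and (4) reduce to a=π/2 and

$$\varphi=\varphi_\infty(b)=\arctan\frac{2(b+\gamma)}\pi-\arctan\frac{2b}\pi .$$

Elementary integration gives

$$\frac2\pi\int_0^\infty\varphi_\infty\,db=\chi_0\equiv\pi\mu\cot\pi\mu-\ln\sin\pi\mu,\qquad \frac2\pi\int_{-\infty}^0\varphi_\infty\,db=2\gamma-\chi_0 .\tag{32}$$

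*For x→+∞*, m≃t and b≃½ln[(E+m)/(E−m)]. Since db=−m dE/(E²−m²), we have (𝓗φ)(m)=χ₀.

The integral in (6) is dominated by E−m∼1/L. There b is large, and (3) gives ν≃2e^{−EL−χ₀}. Hence

$$X(x)\simeq-\frac{x^2e^{-x}}{2\pi}\,\sin(\pi\mu)\,e^{-\pi\mu\cot\pi\mu}.\tag{33}$$

*For x→−∞*, m is exponentially small. By (5), ν has total weight |t|, concentrated at E≪1/L. So b≃−|t|/E for E≳1/L.

The force comes from E∼1/L, where φ≃γa/b²=O(x⁻²). At these E, the transform 𝓗φ is dominated by E′∼|t|, and (32) gives χ≃EL+(2γ−χ₀)E/|t|. To first order in 1/|x|, Eq. (3) becomes

$$a\simeq\frac\pi2\coth\frac\chi2-\frac{b\varphi}{\sinh\chi}\simeq\frac\pi2\coth\frac{\chi-\gamma E/|t|}2 .$$

Thus ν is the Bose function of a film of thickness L+(γ−χ₀)/|t|, and

$$X(x)\simeq-\frac{\zeta(3)}\pi\Big[1-\frac{3c(\mu)}{|x|}\Big],\qquad c(\mu)=\pi\Big(\frac12-\mu\Big)\cot\pi\mu+\ln\sin\pi\mu .\tag{34}$$

The coefficient satisfies c(μ)=c(1−μ), and it is positive except at μ=1/2. Any defect therefore leaves the Goldstone limit of the periodic film unchanged, but replaces the exponential approach to it by a power law.

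## VI. CONCLUDING REMARKS

The exact solution of the periodic spherical film [3,4] has been extended from one point to the whole line of defect fixed points, at all temperatures in the scaling region, and to normal walls. The singular self-consistent potential is removed by two facts: the constraint turns (16) into a quadratic form in the wave functions, and one coefficient of that form equals the constant (π/2)cot πμ. The force is always attractive, and Eqs. (31), (33) and (34) give its dependence on the defect in closed form in three regimes.

Several points remain open. We have derived the integral equations from the scaling solution of Section II. We have not constructed that solution from a lattice model, nor proved that every solution of the equations comes from a potential. Uniqueness is established globally for normal walls, but for the defect only in a neighborhood of the periodic solution. No numerical solution has been attempted, and we have no closed form for Δ at general μ. A bulk magnetic field adds a source term to Λ_εA=0, so the method does not apply to it as it stands.

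At finite n the parameter μ flows with scale at a rate of order 1/n [13]. One therefore expects these results to describe O(n) films of large n as long as the logarithm of the thickness, in lattice units, is small compared with n.
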